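\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\pd}{\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Quasi-classical solutions of the star-triangle relation]
{On the classification of quasi-classical solutions of the star-triangle relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to all orders in $\hbar$, the solutions of the star-triangle relation
$$
\int e^{S/\hbar}\,dx_0=\mathrm{const},\qquad S=\sum_{0\le i<j\le3}S_{ij}(x_i,x_j;\hbar),
$$
where $S$ is a formal series with a non-degenerate saddle point and non-zero couplings. No spectral parameter, symmetry or positivity is assumed. Up to changes of the spin variables, every solution is either a disguised Fourier transform or a member of one explicit seven-parameter family. This family consists of the quasi-classical expansion of the elliptic beta integral and its continuation to all values of the parameters.
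\end{abstract}

\maketitle

\section{Introduction}

This paper addresses the problem of finding all solutions of the star-triangle relation with one continuous spin per site.

The \emph{star-triangle relation} is the form which the Yang--Baxter equation takes for lattice models with interaction along edges \cite{Bax}. Bazhanov and Sergeev \cite{BS} recognized Spiridonov's elliptic beta integral \cite{Sp1} as such a relation. They called it the master solution, since all solutions with a one-component spin known at that time are its special or limiting cases. It is natural to ask whether this is a property of the known examples or of the equation itself.

In Ref.~\cite{BKS}, the known solutions were expanded in the Planck constant $\hbar$, and their saddle point equations were identified with the quad-equations of type Q of Adler, Bobenko and Suris \cite{ABS}. Kels \cite{K2} extended this correspondence to the equations of type H. These works start from given Boltzmann weights. They do not decide whether there are other weights, nor which corrections of higher order in $\hbar$ a given classical limit admits. We are not aware of a published answer to these questions.

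Here we answer them for all solutions with a non-degenerate quasi-classical expansion. Theorem~\ref{Th1} attaches an explicit solution to every multi-affine polynomial in four variables. On an open set of polynomials, it is the expansion of the master solution. Our main result, Theorem~\ref{Th2}, says that the only other solutions are Fourier transforms. For this it is not enough to know the classical solutions as a set: the equation $z^2=0$ has one solution, while $z^2=\hbar^2$ has two. The main step is to prove that the classical equations generate the \emph{whole} ideal of the known solutions, including at the Gaussian solution, where four families meet.

\section{The star-triangle relation}

The relation in question is
$$
\int W_{01}(x_0,x_1)W_{02}(x_0,x_2)W_{03}(x_0,x_3)\,dx_0
=R\,W_{12}(x_1,x_2)W_{13}(x_1,x_3)W_{23}(x_2,x_3),
$$
with six unrelated weights and a factor $R$ independent of the spins. One-spin factors are included in the weights. We divide by the weights on the right and write the integrand as $e^{S/\hbar}$.

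Accordingly, an \emph{action} is a series $S=\sum_n\hbar^nS^{(n)}\in\C[[x_0,\dots,x_3,\hbar]]$ in which every monomial contains at most two of the spins, and such that
\begin{equation}\label{nondeg}
\pd_0S^{(0)}(0)=0,\qquad \pd_0\pd_iS^{(0)}(0)\ne0\quad(i=0,1,2,3).
\end{equation}
Here $\pd_i=\pd/\pd x_i$. Thus the origin is a non-degenerate saddle point, at which the central spin interacts with each outer spin. Actions are considered modulo constants, that is, modulo series in $\hbar$ alone.

Integrals are understood as Laplace expansions. With $a=\pd_0^2S^{(0)}(0)$,
$$
\int g\,e^{S/\hbar}dx_0=\Big[e^{-\hbar\pd_0^2/2a}\Big(g\,e^{(S-ax_0^2/2)/\hbar}\Big)\Big]_{x_0=0}.
$$
For $g=1$ this equals $e^{F[S]/\hbar}$, where $F[S]\in\C[[x_1,x_2,x_3,\hbar]]$ is the usual sum over connected graphs. Its leading term is the restriction of $S^{(0)}$ to the hypersurface $\Sigma=\{\pd_0S^{(0)}=0\}$. The formal integral obeys the rule for changing the integration variable, up to a constant factor which is $1$ for translations. Indeed, in each order this rule is an algebraic identity in finitely many Taylor coefficients, and it holds for real data with $a<0$ by Laplace's method.

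We call $S$ a \emph{solution} if $F[S]$ is constant. An action $L$ independent of $\hbar$ is a \emph{classical solution} if $L|_\Sigma$ is constant. In that case all $\pd_iL$ vanish on $\Sigma$, and one more differentiation gives
\begin{equation}\label{rank}
\pd_i\pd_jL=\nu_i\nu_j,\qquad \sum_i\nu_i\,dx_i=0\qquad\text{on }\Sigma,
\end{equation}
with $\nu_0=(\pd_0^2L)^{1/2}$ and $\nu_i=\pd_0\pd_iL/\nu_0$. In particular, any three spins are coordinates on $\Sigma$.

The hypersurface $\Sigma$ determines $L$ up to a constant factor. Indeed, by \eqref{rank} the Hessians of two classical solutions with the same $\Sigma$ are proportional on $\Sigma$. The factor is a function of $(x_i,x_j)$ for every pair $i\ne j$, hence a constant. If it is $1$, the two solutions differ by a sum of functions of one spin, whose derivatives vanish on $\Sigma$ and therefore identically.

Two kinds of actions will appear in the classification.

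\smallskip
\noindent(I) \emph{Master solutions.} Let $Q(x_0,\dots,x_3)$ be a multi-affine polynomial with $Q(0)=0$ and all $Q_i(0)\ne0$. Subscripts of $Q$ denote derivatives. As in \cite{ABS,ABS2}, introduce the biquadratic polynomials
$$
h_{ij}(x_i,x_j)=Q_kQ_l-QQ_{kl},\qquad\{i,j,k,l\}=\{0,1,2,3\}.
$$
There is a unique classical solution $L_Q$ with $\Sigma=\{Q=0\}$ and $\pd_i\pd_jL_Q=1/h_{ij}$ for $i\neq j$, compare \cite{BoS,XNL}. To see this, take any sum $L$ of two-spin functions with these mixed derivatives. On $Q=0$ we have $1/h_{ij}=Q_iQ_j/P$, where $P=Q_0Q_1Q_2Q_3$, so that $d(\pd_iL)=(\pd_i^2L-Q_i^2/P)\,dx_i$ there. Hence the restriction of $\pd_iL$ is a function of $x_i$, and it remains to subtract its primitive.

If $h(x,y)$ is biquadratic, then so is
\begin{equation}\label{D}
Dh=h_xh_y-hh_{xy}=-h^2\,\pd_x\pd_y\log h.
\end{equation}
We regard $D$ as a vector field on the space of biquadratics, that is, as a derivation acting on the nine coefficients of $h$. With the Bernoulli polynomials $B_n(s)$, we set
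\begin{equation}\label{master}
S_Q=L_Q+\sum_{n\ge1}\frac{\hbar^n}{n!}\Big(B_n(\tfrac16)\sum_{i=1}^3D^{n-1}\log h_{0i}
+B_n(\tfrac23)\!\sum_{1\le i<j\le3}\!D^{n-1}\log h_{ij}\Big).
\end{equation}
Note that $B_1(\frac16)=-\frac13$ and $B_1(\frac23)=\frac16$. We prove in Section~\ref{sec:master} that $S_Q$ is a solution. Its Taylor coefficients are polynomials in the coefficients of $Q$ and the $1/Q_i(0)$, so the coefficients of $Q$ may themselves be series in $\hbar$.

\smallskip
\noindent(II) \emph{Fourier solutions.} Let $f(w)=w^2/2+\sum_{m\ge3}f_mw^m/m!$ with arbitrary $f_m\in\C[[\hbar]]$, and define $\widehat f$ by $e^{\widehat f(y)/\hbar}=\int e^{(f(w)+wy)/\hbar}dw$. For $\{i,j,k\}=\{1,2,3\}$, the action
\begin{equation}\label{fourier}
S=f(x_0+x_k)+(x_0+x_k)(x_i+x_j)-\widehat f(x_i+x_j)
\end{equation}
is a solution, as one sees by translating $x_0$.

\smallskip
The Gaussian solution $\frac12(x_0+x_1+x_2+x_3)^2$ is of both kinds.

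\section{Statement of the classification problem}

We look for all solutions, and identify those related by an \emph{admissible transformation}
\begin{equation}\label{gauge}
S\mapsto S\big(\varphi_0(x_0),\dots,\varphi_3(x_3)\big)+\hbar\log\varphi_0'(x_0).
\end{equation}
Here $\varphi_i\in\C[[x_i,\hbar]]$, the $\varphi_i'(0)$ are invertible, $\varphi_0(0)\in\hbar\C[[\hbar]]$, and $\varphi_i(0)=0$ for $i\ge1$. These transformations form a group and take solutions to solutions. We remove this freedom and then compare an unknown solution with the known ones order by order, a technique applied to multidimensionally consistent maps in \cite{PS}.

Call an action \emph{normalized} if
\begin{equation}\label{norm}
\pd_0S(0,x_1,x_2,x_3)=x_1+x_2+x_3,\quad \pd_0\pd_1S(x_0,0,0,0)=1,\quad \pd_0^2S(0)=1.
\end{equation}
We shall also use actions with coefficients in an arbitrary commutative $\C$-algebra. For these we always assume $\pd_0\pd_iS^{(0)}(0)=1$ for all $i$, and choose $\nu_i(0)=1$.

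\begin{lemma}\label{L1}
Every action is normalized by exactly two admissible transformations, which differ by $x\mapsto-x$. Over a $\C$-algebra there is exactly one normalizing transformation with $\varphi_0'(0)\equiv1\bmod\hbar$.
\end{lemma}

\begin{proof}
Put $\gamma=\varphi_0(0)$, $\lambda=\varphi_0'(0)$, $g(x)=\pd_0\pd_1S(x,0,0,0)$ and $U(x)=S(x,0,0,0)$. The second condition in \eqref{norm} forces $g(\varphi_0)\varphi_0'=\lambda g(\gamma)$, which determines $\varphi_0$ in terms of $\gamma$ and $\lambda$. The conditions on $\pd_0S(0)$ and $\pd_0^2S(0)$ become
$$
\lambda U'(\gamma)+O(\hbar)=0,\qquad \lambda^2U''(\gamma)+\varphi_0''(0)U'(\gamma)+O(\hbar)=1.
$$
At $\hbar=0$ we get $\gamma=0$ and $\lambda^2U''(0)=1$. The Jacobian matrix in $(\gamma,\lambda)$ is triangular and invertible there, so each root lifts uniquely. The first condition in \eqref{norm} now determines $\varphi_1,\varphi_2,\varphi_3$, and it makes the constant value of $\pd_0\pd_1S(x_0,0,0,0)$ equal to $1$.
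\end{proof}

The remaining lemmas of this section concern the leading term. For a classical solution $L$, consider on $\Sigma$ the forms $\omega_i=\nu_i\,dx_i$, whose sum is zero, and the coframe
$$
\eta_k=\omega_0+\omega_k\qquad(k=1,2,3).
$$
Such coframes are a classical tool in the theory of webs of surfaces \cite{BB}. Let $X_1,X_2,X_3$ be the dual frame. These objects are preserved by changes of the individual spins with $\varphi_i'(0)=1$. Every formula below comes with its images under cyclic permutations of $1,2,3$.

\begin{lemma}\label{L2}
For a classical solution over any $\C$-algebra there are functions $b_k$ on $\Sigma$ with
\begin{equation}\label{str}
d\eta_1=b_1\,\eta_2\wedge\eta_3,\qquad b_1+b_2+b_3=0,\qquad X_1b_1=0.
\end{equation}
The functions $c_1=X_1b_2=-X_1b_3$ and $e_1=X_1c_1$ satisfy
\begin{equation}\label{prol}
X_2c_1=-b_3c_3,\qquad X_3c_1=b_2c_2,\qquad b_1e_1+b_2e_2+b_3e_3=0.
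\end{equation}
If $L$ is normalized and all $b_k$ vanish identically, then $L$ is the Gaussian solution.
\end{lemma}

\begin{proof}
Put $\theta_i=d\log\nu_i$ and $p_{ij}=\nu_i^{-1}\pd_i\log(\pd_i\pd_jL)$ for $i\ne j$. By \eqref{rank},
\begin{equation}\label{theta}
\theta_i+\theta_j=p_{ij}\omega_i+p_{ji}\omega_j.
\end{equation}
Hence $\sum\theta_i=\sum p_{i\pi(i)}\omega_i$ for each of the three involutions $\pi$ of $\{0,1,2,3\}$ without fixed points. The only linear relation among the $\omega_i$ is $\sum\omega_i=0$, so $p_{i\pi(i)}-p_{i\pi'(i)}$ does not depend on $i$. With $p_i=\frac13\sum_{j\neq i}p_{ij}$ we can therefore write $p_{ij}=p_i+2\beta_{ij}$, where $\beta_{ij}=\beta_{ji}$, $\beta_{01}=\beta_{23}=:\beta_1$, and $\beta_1+\beta_2+\beta_3=0$. The unique solution of the linear system \eqref{theta} is
$$
\theta_i=p_i\omega_i+\sum_{j\ne i}\beta_{ij}(\omega_i+\omega_j).
$$
Now $d\omega_i=\theta_i\wedge\omega_i$ and $\eta_2\wedge\eta_3=\omega_2\wedge\omega_0+\omega_3\wedge\omega_1$. This gives the first two formulas in \eqref{str}, with
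\begin{equation}\label{b}
b_1=\beta_2-\beta_3=\tfrac12(p_{02}-p_{03}).
\end{equation}
The form $\eta_2\wedge\eta_3$ is closed, so $d^2\eta_1=0$ gives $X_1b_1=0$.

We have $db_1=c_3\eta_3-c_2\eta_2$. Thus the three forms $d(c_k\eta_k)$ are equal to one form $\Omega$. Since
$$
d(c_1\eta_1)=b_1c_1\,\eta_2\wedge\eta_3+(X_3c_1)\,\eta_3\wedge\eta_1-(X_2c_1)\,\eta_1\wedge\eta_2,
$$
the components of $\Omega$ are $b_1c_1,b_2c_2,b_3c_3$. This proves the first two formulas in \eqref{prol}, and $d\Omega=0$ is the third.

If all $b_k$ vanish, then so do the $\beta_k$, and $\nu_i$ depends on $x_i$ only. Then $\pd_0\pd_iL=\nu_0(x_0)\nu_i(x_i)$ for $i\geq 1$, and \eqref{norm} forces all $\nu_i=1$. So $L$ has the same $\Sigma$ and the same mixed derivatives as the Gaussian solution.
\end{proof}

Next we compute these functions for the two kinds of actions. In case (I) it will be enough to consider the seven-parameter family
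\begin{equation}\label{Q}
\begin{split}
Q={}&\sum_ix_i+\tau_1(x_0x_1+x_2x_3)+\tau_2(x_0x_2+x_1x_3)+\tau_3(x_0x_3+x_1x_2)\\
&+\sum_lr_l\prod_{i\ne l}x_i+q\,x_0x_1x_2x_3,\qquad\tau_1+\tau_2+\tau_3=0.
\end{split}
\end{equation}
Instead of $r_0,\dots,r_3$ we use $\mu=r_0+r_1+r_2+r_3$ and $\kappa_1,\kappa_2,\kappa_3$, where $\kappa_1=r_0+r_1-r_2-r_3$.

\begin{lemma}\label{L3}
In case {\rm(I)}, with $Q$ as in \eqref{Q}, we have at the origin
\begin{equation}\label{bce}
b_1=\tau_2-\tau_3,\qquad c_1=-\tfrac12\kappa_1,\qquad e_1=-q-\mu\tau_1-4\tau_1^3.
\end{equation}
If all parameters other than $\mu$ vanish, then $S_Q$ is equivalent to the Gaussian solution. In case {\rm(II)} with $k=1$, the leading term has
\begin{equation}\label{bF}
b_1=c_2=c_3=0,\qquad b_2=-\tfrac12f'''(f'')^{-3/2},\qquad X_1w=(f'')^{-1/2},
\end{equation}
where $w=x_0+x_1$ and $f$ is taken at $\hbar=0$.
\end{lemma}

\begin{proof}
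In case (I), $\nu_i=Q_i/\sqrt P$ and $X_1=\frac12(Y_0+Y_1-Y_2-Y_3)$, where $Y_i=\nu_i^{-1}\pd_i$. Extend the parameters to functions on $\Sigma$ by
$$
q_{ij}=\frac{\sqrt P\,Q_{ij}}{Q_iQ_j},\quad r_l=Q_lQ_{ijk},\quad q=\sqrt P\,Q_{0123},\quad
q_{01}=\tau_1+d_1,\quad q_{23}=\tau_1-d_1.
$$
At the origin they take the values in \eqref{Q}, and $d_k=0$. Differentiation gives
$$
Y_kq_{ij}=r_l+q_{ij}\Big(\tfrac12\sum_nq_{nk}-q_{ik}-q_{jk}\Big),\qquad Y_kr_l=q_{kl}r_l+\delta_{kl}\,q.
$$
Here $q_{kk}=0$. In the first formula $l$ is the fourth index, and the term $r_l$ is absent if $k\in\{i,j\}$. Further, $p_{01}=-Y_0\log h_{01}=q_{23}-q_{02}-q_{03}$ on $\Sigma$, so \eqref{b} gives $b_1=\tau_2-\tau_3$ everywhere on $\Sigma$. With $\rho=\tau_1-\tau_2-\tau_3$ we obtain
$$
X_1\tau_1=\tfrac14\kappa_1-\rho d_1,\qquad X_1\tau_3=-\tfrac14\kappa_1+d_2d_3,\qquad X_1d_1=-\tfrac14\mu-\rho\tau_1.
$$
Hence $c_1=X_1(\tau_3-\tau_1)=-\frac12\kappa_1+\rho d_1+d_2d_3$. At the origin, $\rho=2\tau_1$ and $X_1\kappa_1=2q+\frac12\mu\rho$. This proves \eqref{bce}.

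If only $\mu$ is non-zero, then $h_{ij}=g(x_i)g(x_j)$ with $g(x)=1-\mu x^2/4$. Thus $\omega_i=d\xi(x_i)$, where $\xi'=1/g$ and $\xi(0)=0$. Since $Dh_{ij}=0$, the terms with $n\ge2$ in \eqref{master} vanish, and $S_Q=\frac12\big(\sum\xi(x_i)\big)^2+\hbar\log\xi'(x_0)$.

In case (II), $\nu_0=\nu_1=\sqrt{f''}$ and $p_{02}=p_{03}=0$, so \eqref{bF} follows from \eqref{b}.
\end{proof}

\section{Existence for case (I)}\label{sec:master}

The classification requires a quantization of $L_Q$ which is regular in $Q$ at all degenerations. Formula \eqref{master} provides it.

\begin{theorem}\label{Th1}
For every multi-affine polynomial $Q$ with $Q(0)=0$ and all $Q_i(0)\ne0$, the action $S_Q$ is a solution.
\end{theorem}

\begin{proof}
We construct the formal elliptic beta integral, identify it with \eqref{master}, and finish by a density argument. We use the Weierstrass functions $\sigma,\zeta,\wp$ of a lattice, and the standard identities
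\begin{gather}
\wp'(u)=-\frac{\sigma(2u)}{\sigma(u)^4},\qquad
\sigma(t\pm u)=\sigma(t)^2\sigma(u)^2\big(\wp(u)-\wp(t)\big),\label{W1}\\
\zeta(a)+\zeta(b)+\zeta(c)-\zeta(a+b+c)=\frac{\sigma(a+b)\sigma(b+c)\sigma(c+a)}{\sigma(a)\sigma(b)\sigma(c)\sigma(a+b+c)}.\label{W2}
\end{gather}
A sign $\pm$ in an argument of $\sigma$ means the product over both choices.

\smallskip
\emph{Step 1: the biquadratics.} Let $\ell$ be a local primitive of $\log\sigma$. For $x=\wp(u)$ and $y=\wp(v)$, put
$$
\Lambda_\alpha=\sum_{\epsilon,\epsilon'=\pm1}\ell(\alpha+\epsilon u+\epsilon'v),\qquad
H_\alpha(x,y)=\frac{\sigma(\alpha\pm u\pm v)}{\sigma(2\alpha)\sigma(u)^4\sigma(v)^4}.
$$
By \eqref{W1}, $H_\alpha$ is biquadratic, and clearly $H_{-\alpha}=-H_\alpha$. Identity \eqref{W2}, with $a=\alpha+u+v$, $b=\alpha-u-v$ and $c=v-u-\alpha$, gives
$$
\pd_x\pd_y\Lambda_\alpha=1/H_\alpha.
$$
Since $\pd_\alpha\Lambda_\alpha=\log\sigma(\alpha\pm u\pm v)$, we get $\pd_\alpha(1/H_\alpha)=\pd_x\pd_y\log H_\alpha$. By \eqref{D}, this means
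\begin{equation}\label{flow}
\pd_\alpha H_\alpha=DH_\alpha.
\end{equation}
The form $\pd_u\pd_v\Lambda_\alpha\,dv$ has residues $\pm1$, so $dy/H_\alpha$ has residues $\pm1/\wp'(u)$. Hence the discriminant of $H_\alpha$ with respect to $y$ is $\wp'(u)^2=4x^3-g_2x-g_3$.

\smallskip
\emph{Step 2: the saddle point.} For $t_1+\dots+t_6=0$, put $N=\prod_k\sigma(t_k+u)-\prod_k\sigma(t_k-u)$. The function $N/\sigma(u)^6$ is odd and elliptic in $u$, with a single pole, of order at most $5$. So it is $\wp'(u)$ times an affine function of $\wp(u)$. Using \eqref{W1} and evaluating at $u=t_1$ and $u=t_2$, we find
\begin{equation}\label{N}
N=\frac{\sigma(2u)}{\sigma(t_1-t_2)}\Big(\sigma(t_1\pm u)\prod_{k\ge3}\sigma(t_2+t_k)-\sigma(t_2\pm u)\prod_{k\ge3}\sigma(t_1+t_k)\Big).
\end{equation}
Take generic $\alpha_i$ with $\alpha_1+\alpha_2+\alpha_3=0$, and set $u=u_0$, $x_i=\wp(u_i)$ and
$$
t^0=(\alpha_1+u_1,\ \alpha_1-u_1,\ \alpha_2+u_2,\ \alpha_2-u_2,\ \alpha_3+u_3,\ \alpha_3-u_3).
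$$
For $t=t^0$, formulas \eqref{W1} and \eqref{N} show that $Q=N/\big(\sigma(2u_0)\prod_{i=0}^3\sigma(u_i)^2\big)$ is multi-affine in $x_0,\dots,x_3$.

The equation $Q=0$ reads $\prod_k\sigma(t_k^0+u_0)/\sigma(t_k^0-u_0)=1$. For generic $u_0$, the left-hand side is a product of non-constant fractional-linear functions of $x_1$, $x_2$ and $x_3$. So $Q$ has a zero at which all $\sigma(t_k^0\pm u_0)$ and $\sigma(2u_i)$ are non-zero. Near this point, for suitable branches of $\log\sigma$, the derivative $\pd_0\sum_i\Lambda_{\alpha_i}(u_0,u_i)$ is $Q$ times a non-vanishing function. Therefore $Q_1Q_2Q_3\ne0$ and $Q_1/Q_2=H_{\alpha_2}(x_0,x_2)/H_{\alpha_1}(x_0,x_1)$ on $Q=0$. This ratio depends on $x_0$, so the hypersurface is not a cylinder along the $x_0$-axis. At its generic points we thus have $Q_0\ne0$, and also $\sigma(t_k^0+t_l^0)\ne0$ for all $k<l$. We expand around such a point.

\smallskip
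\emph{Step 3: the integral.} Define a formal gamma function by the expansions
\begin{equation}\label{Gamma}
\hbar\log\Gamma(z+s\hbar)=\sum_{n\ge0}B_n(s)\frac{\hbar^n}{n!}\,\ell^{(n)}(z),
\end{equation}
which agree for different $s$. Then $\Gamma(z+\hbar)=\sigma(z)\Gamma(z)$. Put
$$
\Phi=\prod_k\Gamma(t_k+u)\Gamma(t_k-u),\qquad I(t)=\int\sigma(2u)\,\Phi\,du,\qquad
\Delta(t)=\prod_{k<l}\Gamma(t_k+t_l).
$$
Let $T_k=t_k^0+\hbar/6$, and define the action $S$ by $e^{S/\hbar}dx_0=\sigma(2u_0)\,\Phi\,du_0/\Delta$ at $t=T$.

To integrate, we use the telescoping argument of Spiridonov \cite{Sp2}. Let $\varepsilon_k$ be the unit vectors and take $t=T-\hbar\varepsilon_2$, so that $\sum t_k=0$. The function $G(u)=\Phi\prod_k\sigma(t_k-u)$ satisfies $G(u+\hbar)-G(u)=\Phi N$. Hence $\int\Phi N\,du=0$, and \eqref{N} gives
$$
\frac{I(t+\hbar\varepsilon_1)}{\Delta(t+\hbar\varepsilon_1)}=\frac{I(t+\hbar\varepsilon_2)}{\Delta(t+\hbar\varepsilon_2)}.
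$$
This says that $e^{F[S]/\hbar}$ is invariant under $u_1\mapsto u_1+\hbar$. It follows that $\pd F[S]/\pd u_1$ is a constant in $2\pi\mathrm i\,\mathbb Z$, and the same holds for $u_2$ and $u_3$. After subtracting the corresponding linear function of $u_1,u_2,u_3$ from $S^{(0)}$, the action $S$ is a solution.

\smallskip
\emph{Step 4: identification.} The leading term $S^{(0)}$ is a classical solution with $\Sigma=\{Q=0\}$. After multiplying $Q$ by a constant, we therefore have $S^{(0)}=L_Q$. By Step 1,
$$
h_{0k}=H_{\alpha_k}(x_0,x_k),\qquad h_{ij}=-H_{\alpha_i+\alpha_j}(x_i,x_j)=H_{\alpha_k}(x_i,x_j)
$$
for $\{i,j,k\}=\{1,2,3\}$. We apply \eqref{Gamma} with $s=\frac16$ in $\Phi$ and with $s=\frac13$ in $\Delta$. Since $\sigma(\alpha\pm u\pm v)$ is even in $\alpha$ and $(-1)^nB_n(\frac13)=B_n(\frac23)$, the gamma functions contribute to the coefficient of $\hbar^n/n!$, for $n\geq 1$,
$$
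\sum_{k=1}^3\pd_\alpha^{n-1}\Big(B_n(\tfrac16)\log\sigma(\alpha\pm u_0\pm u_k)+B_n(\tfrac23)\log\sigma(\alpha\pm u_i\pm u_j)\Big)\Big|_{\alpha=\alpha_k}.
$$
By \eqref{flow}, this agrees with \eqref{master} for $n\ge2$, modulo constants. For $n=1$ there are extra terms $\log\sigma(u_i)$, with coefficient $4(-\frac13+\frac26)=0$ for $i\ge1$, and $-4$ for $i=0$. The latter is absorbed by $\sigma(2u_0)\sigma(u_0)^{-4}du_0=-dx_0$. Thus $S=S_Q$.

\smallskip
\emph{Step 5: density.} Under M\"obius transformations $M_i\in SL_2(\C)$ of the spins, $Q$ goes into a multi-affine polynomial with biquadratics $h_{ij}(M_i,M_j)/(M_i'M_j')$. By \eqref{D}, this operation commutes with $D$. The count of one-spin terms in Step 4 then shows that $S_Q$ changes by the rule \eqref{gauge}. Choose the $M_i$ so that the base point moves to the origin. We obtain polynomials $Q$ with $Q(0)=0$ for which the theorem holds.

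Locally, they depend holomorphically on $15$ parameters: two for the lattice, two for the $\alpha_i$, three for the base point and eight for the $M_i$. Each $Q$ arises from at most countably many values of these parameters. Indeed, by Step 1 the discriminants of the $h_{ij}$ are $SL_2$-transforms of $4x^3-g_2x-g_3$, viewed as a binary quartic. Their invariants determine the lattice, and their roots determine the $M_i$ up to finitely many choices. This leaves countably many choices for the base point and the $\alpha_i$.

The space of multi-affine $Q$ with $Q(0)=0$ also has dimension $15$, so our polynomials fill a non-empty open subset of it. The Taylor coefficients of $\pd_iF[S_Q]$ are polynomials in the coefficients of $Q$ and the $1/Q_j(0)$. They vanish on this subset, and hence identically.
\end{proof}

\section{Classification to all orders}

We can now show that cases (I) and (II) exhaust the solutions.

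\begin{theorem}\label{Th2}
Every solution is equivalent, under an admissible transformation \eqref{gauge}, either to a Fourier solution \eqref{fourier}, or to a master solution \eqref{master} with $Q$ of the form \eqref{Q} and parameters in $\C[[\hbar]]$. In the second case $Q$ is unique up to $Q(x)\mapsto-Q(-x)$, unless the solution is equivalent to the Gaussian one.
\end{theorem}

\begin{proof}
The star part $A=S-S|_{x_0=0}$ of a normalized action has the form
$$
A=\tfrac12x_0^2+x_0(x_1+x_2+x_3)+\sum_{m\ge3}z_mx_0^m+\sum_{i=1}^3\ \sum_{m\ge2,\,n\ge1}z_{imn}x_0^mx_i^n,
$$
with $z_{1m1}=0$. A solution is recovered from its star part as $S=A-F[A]$, and $A$ is the star part of a solution if and only if $\pd_1\pd_2\pd_3F[A]=0$.

Let $\cP$ be the polynomial ring in the free coefficients $z$. Let $E_j\in\cP[[\hbar]]$ be the coefficients of $\pd_1\pd_2\pd_3F[A]$ as a series in the spins. Normalized solutions are then the $\C[[\hbar]]$-algebra homomorphisms $\chi\colon\cP[[\hbar]]\to\C[[\hbar]]$ which annihilate all $E_j$. Let $J\subset\cP$ be the ideal generated by the classical equations $E_j|_{\hbar=0}$.

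Let $R_0$ be the polynomial ring in the seven parameters of \eqref{Q}. For $k=1,2,3$, let $R_k=\C[f_3,f_4,\dots]$ be the ring of parameters of the $k$-th family \eqref{fourier}. Normalizing the four families by Lemma~\ref{L1}, we get homomorphisms
$$
\psi_k\colon\cP[[\hbar]]\to R_k[[\hbar]]\qquad(k=0,1,2,3).
$$
They annihilate the $E_j$; for $k=0$ this is Theorem~\ref{Th1}. Denote their reductions modulo $\hbar$ by $\bar\psi_k$. Let $\fm_0\subset R_0$ be the ideal generated by the $\tau_k$, the $\kappa_k$ and $q$, and put $\cB=\C+\fm_0$.

\begin{lemma}\label{L4}
The image of $\psi_0$ is $\cB[[\hbar]]$, and $\psi_1,\psi_2,\psi_3$ are surjective.
\end{lemma}

\begin{lemma}\label{L5}
$J=\bigcap_{k=0}^3\ker\bar\psi_k$.
\end{lemma}

Assume these lemmas, and let $\chi$ be a normalized solution. Suppose that $g$ is annihilated by all $\psi_k$. By Lemma~\ref{L5}, $g=\sum_jg_jE_j+\hbar g'$ with a finite sum, and $g'$ is again annihilated by all $\psi_k$. So $\chi(g)=\hbar\chi(g')$. Repeating this in every order, we find $\chi(g)=0$.

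It follows that $\chi$ annihilates one of the four ideals $\ker\psi_k$. Otherwise we could pick in each of them an element not annihilated by $\chi$. Their product would lie in all four kernels and have a non-zero image in the integral domain $\C[[\hbar]]$.

If $\chi$ annihilates $\ker\psi_k$ with $k\ge1$, then it factors through $R_k[[\hbar]]$ by Lemma~\ref{L4}. This assigns values in $\C[[\hbar]]$ to the $f_m$, and $\chi$ is the normalization of the corresponding Fourier solution.

If $\chi$ annihilates $\ker\psi_0$, then it factors through $\cB[[\hbar]]$, and we must extend it from $\cB$ to $R_0=\cB[\mu]$. If $\chi(\fm_0)=0$, we put $\chi(\mu)=0$ and obtain the Gaussian solution. Otherwise, take $g\in\fm_0$ with $\chi(g)\ne0$. Since $R_0\subset\cB[1/g]$, there is a unique extension $\chi\colon R_0\to\C((\hbar))$. For all $n$ we have $\mu^ng\in\fm_0$, so $\chi(\mu)^n\chi(g)\in\C[[\hbar]]$. Hence $\chi(\mu)$ has no pole, and $\chi$ is the normalization of a master solution.

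The uniqueness of this extension shows that a non-Gaussian $\chi$ determines $Q$. By Lemma~\ref{L1}, the only other normalized form of the solution is obtained by $x\mapsto-x$, and it corresponds to $-Q(-x)$.
\end{proof}

We still have to prove Lemmas~\ref{L4} and~\ref{L5}. Both proofs use the same description of the classical equations near the Gaussian solution, which we set up first.

Give the coefficient of a monomial of degree $d$ in $A$ the weight $d-2$. Give $\tau_k$, $r_l$, $q$, $f_m$ the weights $1$, $2$, $3$, $m-2$. These weights describe the scaling $L(x)\mapsto\lambda^{-2}L(\lambda x)$, so $J$ is homogeneous and the $\bar\psi_k$ preserve weights. Put $\cA=\cP/J$, and let $\fa\subset\cA$ be the ideal generated by the $z$. For $k\ge1$, let $\fm_k\subset R_k$ be the ideal generated by the $f_m$. Modulo $\fm_k$, the $k$-th family is equivalent to the Gaussian solution; for $k=0$ this is Lemma~\ref{L3}. Hence
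\begin{equation}\label{inm}
\psi_k(z)\in\fm_k[[\hbar]]\quad\text{for all coefficients }z.
\end{equation}
We write $\gr\cA$ and $\gr R_k$ for the graded rings associated with the powers of $\fa$ and $\fm_k$.

The series $A$ defines a normalized classical solution over $\cA$, to which Lemma~\ref{L2} applies. Put $y_{k,m}=X_k^{m-1}c_k$ for $m\ge1$. The Taylor coefficients of $b_k$ and $y_{k,m}$ lie in $\fa$. By \eqref{str} we have $[X_1,X_2]=-b_3X_3$, so \eqref{prol} gives
\begin{equation}\label{mixed}
X_jy_{k,m}\equiv0\pmod{\fa^2}\qquad(j\ne k).
\end{equation}
Apply $X_1^m$, and then $X_2^n$, to the last equation in \eqref{prol}. Together with that equation, this gives modulo $\fa^3$, for all $m,n\ge1$,
\begin{equation}\label{quad}
\sum_kb_ky_{k,2}\equiv0,\qquad b_1y_{1,m+2}\equiv(y_{3,2}-y_{2,2})y_{1,m},\qquad
y_{1,m}y_{2,n+2}\equiv y_{1,m+2}y_{2,n}.
\end{equation}
From now on, $b_k$ and $y_{k,m}$ denote the values at the origin.

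These values span $\fa/\fa^2$. Indeed, a linear form on $\fa/\fa^2$ annihilating them defines a normalized classical solution over $\C[\epsilon]/(\epsilon^2)$. By \eqref{str} and \eqref{mixed}, its functions $b_k$ vanish at the origin with all derivatives. By Lemma~\ref{L2} this solution is Gaussian, so the linear form is zero.

Let $V$ be the vector space generated by the symbols $b_k$ and $y_{k,m}$, with the single relation $\sum b_k=0$. Let $V_k$ be the span of the $y_{k,m}$, $m\geq 1$. Define a linear operator $\mu$ on $V$ and a skew-symmetric bracket with values in $\Sym^2V$ by
$$
\mu y_{k,m}=y_{k,m+2},\qquad \mu b_1=y_{3,2}-y_{2,2},\qquad [v,w]=v\cdot\mu w-\mu v\cdot w.
$$
Then $V$ is a free $\C[\mu]$-module with basis $b_1,b_2,y_{1,1},y_{2,1},y_{3,1},y_{1,2}$. Relations \eqref{quad} and their cyclic images take the form
\begin{equation}\label{rel}
[b_1,b_2]=0,\qquad[b_k,V_k]=0,\qquad[V_j,V_k]=0\quad(j\ne k).
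\end{equation}
Let $\cT$ be the quotient of $\Sym V$ by these relations. We have obtained a surjection $\cT\to\gr\cA$. Composing it with $\gr\bar\psi_k$, we get homomorphisms $\phi_k\colon\cT\to\gr R_k$.

\begin{proof}[Proof of Lemma~\ref{L4}]
By \eqref{bce}, $\phi_0(y_{3,2}-y_{2,2})=\mu\,\phi_0(b_1)$, where $\mu$ on the right is the parameter in $R_0$. Since $\gr R_0$ is an integral domain, the second relation in \eqref{quad} gives $\phi_0(y_{1,m+2})=\mu\,\phi_0(y_{1,m})$. So $\phi_0$ is $\C[\mu]$-linear on $V$, which explains our notation. By \eqref{bce} it takes a basis to a basis:
\begin{equation}\label{iso0}
\phi_0\colon V\xrightarrow{\ \sim\ }\fm_0/\fm_0^2.
\end{equation}
Next, put $N_1=\C b_1\oplus V_2\oplus V_3$ and $U_1=\C b_2\oplus V_1$, so that $V=N_1\oplus U_1$. By \eqref{bF}, $\phi_1$ annihilates $N_1$, while $\phi_1(b_2)=-f_3/2$ and $\phi_1(y_{1,m})=-f_{m+3}/2$. Thus
\begin{equation}\label{iso1}
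\phi_1\colon\Sym U_1\xrightarrow{\ \sim\ }\gr R_1,
\end{equation}
and similarly for $k=2,3$.

In all four cases, $\fa^d$ therefore maps onto $\fm_k^d/\fm_k^{d+1}$ for every $d\ge1$. Weights are preserved, and $\fm_k^d$ contains only weights $\ge d$. So the image of $\bar\psi_k$ is $\C+\fm_k$. The lemma now follows from \eqref{inm} by successive approximation in $\hbar$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L5}]
We have $\bigcap_d\fa^d=0$, because the weights are positive. Since $\cT\to\gr\cA$ is surjective, it suffices to show that $\bigcap_k\ker\phi_k=0$ in $\cT$.

By \eqref{iso0}, $\gr R_0$ is the symmetric algebra of $V$ over $\C[\mu]$. Hence $\ker\phi_0$ is generated by all brackets $[v,w]$. In view of \eqref{rel},
$$
\ker\phi_0=K_1+K_2+K_3,
$$
where the ideal $K_k$ is generated by $[U_k,V_k]=[U_k,U_k]$. For $j,k\in\{1,2,3\}$ with $j\ne k$, the map $\phi_k$ annihilates $V_j$, and hence $K_j$. So it is enough to prove that $\phi_1$ is injective on $K_1$.

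We use the identities
\begin{equation}\label{syz}
\begin{split}
u[v,w]+v[w,u]+w[u,v]&=0,\\
(\mu u)[v,w]+(\mu v)[w,u]+(\mu w)[u,v]&=0.
\end{split}
\end{equation}
They imply $N_1K_1=0$. Indeed, let $u\in N_1$ and $w\in V_1$, so that $[w,u]=0$. Then $u[v,w]=0$ whenever $[u,v]=0$. This covers $v\in V_1$, and also $v=b_2$ if $u\in\C b_1\oplus V_2$. For $u\in V_3$, write $[b_2,w]=-[b_3,w]$ and use $[u,b_3]=0$.

Consequently, every $g\in K_1$ can be written as
$$
g=\sum_{0\le m<n<p}g_{mn}[y_m,y_n],\qquad g_{mn}\in\Sym U_1,
$$
for some $p\geq 2$, where $y_0=b_2$ and $y_m=y_{1,m}$ for $m\ge1$. Note that $\mu y_m\equiv y_{m+2}$ modulo $N_1$ for all $m\ge0$. Under the identification \eqref{iso1}, the elements $\phi_1([y_m,y_n])$ are therefore the minors of the matrix
$$
\begin{pmatrix}y_0&y_1&\cdots&y_{p-1}\\ y_2&y_3&\cdots&y_{p+1}\end{pmatrix}.
$$
This matrix has rank at most one only if its first row vanishes, or if $y_{m+2}=\lambda y_m$ for some $\lambda$ and all $m<p$. This locus has dimension $3$ in $\C^{p+2}$, so its codimension is $p-1$.

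We now use the theorem of Eagon and Northcott \cite{EN}: if the maximal minors of a $2\times p$ matrix over a polynomial ring generate an ideal of codimension $p-1$, then all linear relations among them are generated by the three-term relations obtained by choosing three columns and repeating a row. If $\phi_1(g)=0$, then $(g_{mn})$ is a combination of such relations. Each of them also holds for the brackets $[y_m,y_n]$ in $\cT$, by \eqref{syz} and $N_1K_1=0$. Hence $g=0$.
\end{proof}

\section{Conclusions}

Theorems~\ref{Th1} and~\ref{Th2} describe all formal solutions of the star-triangle relation which satisfy \eqref{nondeg}. Apart from the Fourier transforms, there is only the family \eqref{master}, \eqref{Q}. Its seven parameters match the count for the master solution in \cite{BS}: two nomes, two spectral variables and three spins, the last of which fix the base point. Within this family, quantum corrections can do no more than change the spin variables and make the parameters depend on $\hbar$. The elliptic curve and the spectral parameters thus follow from a single star-triangle relation.

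The classification is local and formal. It does not detect exponentially small terms or $\hbar$-periodic factors, and it does not say which formal solutions come from convergent integrals with positive weights. It also does not cover degenerate saddle points, or spins with an additional discrete component, as in \cite{K1}. These questions, and the corresponding problem for the star-star relation with multi-component spins, are natural next steps.

\end{document}
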